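\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HR}{\mathcal{R}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HV}{\mathcal{V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Isospectral curves for the Kerzman-Stein operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth Jordan curve $\Gamma$ in the plane, let $\bC$ be the Cauchy projection on $L^2(\Gamma)$ and let
$A=\bC-\bC^*$ be the Kerzman-Stein operator. The eigenvalues of $A$ are invariant under M\"obius maps and
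reflections, and they all vanish only when $\Gamma$ is a circle.

We prove that these eigenvalues do not determine the curve. For every $M$ there exist $M$ strictly convex
$C^\infty$ curves, no two of them related by M\"obius maps and reflections, whose Kerzman-Stein operators have
the same nonzero eigenvalues with the same multiplicities. The curves can be taken arbitrarily close to the unit
circle in the $C^\infty$ topology.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a $C^\infty$ Jordan curve in the plane, and let $L^2(\Gamma)$ be taken with respect to arc length.
This space is the direct sum of the Hardy space $H_+$ of the interior of $\Gamma$ and the Hardy space $H_-$ of
functions in the exterior that vanish at infinity. The Cauchy integral defines the projection $\bC$ onto $H_+$
along $H_-$, and
$$A=A_\Gamma=\bC-\bC^*$$
is called the Kerzman-Stein operator. It was shown in \cite{KS78} that $A$ is compact and that $A=0$ if and only if
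$\Gamma$ is a circle. The nonzero eigenvalues of $A$ come in pairs $\pm i\alpha$, and the numbers
$\sqrt{1+\alpha^2}$ are the singular values of $\bC$ that exceed $1$.

Kerzman \cite{Ke79} posed the problem of relating the spectrum of $A$ to the geometry of $\Gamma$. The spectrum has
been studied for model domains and ellipses in \cite{Bo04, Bo07, Do10} and for curves with corners in \cite{BR}.
See \cite{BB07, BE, MW} for its connections with M\"obius geometry and with energies of curves.

We call two curves \emph{isospectral} if their Kerzman-Stein operators have the same nonzero eigenvalues with the
same multiplicities. We call them \emph{equivalent} if one is the image of the other, or of its complex conjugate,
under a M\"obius map. Equivalent curves are isospectral. This paper concerns the inverse form of Kerzman's problem,
and it answers two questions.
\begin{itemize}
\item[(a)] Are isospectral smooth Jordan curves equivalent? They need not be. For every $M\ge2$ we construct $M$
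pairwise inequivalent, isospectral, strictly convex curves in any $C^\infty$ neighborhood of the unit circle
(Theorem~\ref{main}).
\item[(b)] Must two isospectral curves near the circle at least have the same shape to first order? Again they
need not. We describe shapes by conformal welding. For any real trigonometric polynomials $u_1,\dots,u_M$, there
are isospectral curves with weldings $x+\tau u_s(x)+o(\tau)$, uniformly in $x$, along a sequence $\tau\to0$
(Theorem~\ref{shapes}).
\end{itemize}

To our knowledge, no inequivalent isospectral pair was known. The closest results concern two other boundary
operators. Hu, Shi, and Tang \cite{HST} found noncongruent strictly convex domains with the same Steklov spectrum,
and Ammari and Colbrook \cite{AC} found M\"obius inequivalent curves with the same Neumann-Poincar\'e spectrum.
Both papers transplant eigenfunctions between polynomial coverings. That method does not carry over directly to
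$A$, because the pullback of a Hardy space function under a polynomial $p$ involves the factor $\sqrt{p'}$, which
is not single-valued near a simple critical point.

We use a back-and-forth construction instead. If one curve has an eigenvalue that another lacks, we give the second
curve a very short bump that supplies it. Each bump also creates infinitely many smaller eigenvalues, which are
matched later. The main difficulty is that nearly equal eigenvalues would require bumps so short that the limit
curve is not smooth. We avoid this by separating the eigenvalues at each stage with a random perturbation.
The use of weakly coupled pieces to produce given eigenvalues is familiar from the work of Colin de Verdi\`ere
\cite{CdV87}. The probabilistic tool is a Minami estimate, proved by the method of Combes, Germinet, and Klein
\cite{CGK09} in the higher rank form of Hislop and Krishna \cite{HK15}.

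\section{Conformal welding}

For a compact self-adjoint operator $X$, let $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ be its positive eigenvalues,
repeated according to multiplicity and followed by zeros if there are only finitely many. We put
$$g_n(X)=\lambda_{2n}(X).$$
Weyl's inequality $|\lambda_n(X)-\lambda_n(Y)|\le\|X-Y\|$ will be used without further mention.

Let $\HH$ be the Hilbert space of functions on $\R$ with $f(x+2\pi)=-f(x)$ and
$$\|f\|^2=\frac1{2\pi}\int_0^{2\pi}|f(x)|^2\,dx<\infty.$$
Functions on $\T$ are identified with periodic functions by $z=e^{ix}$. Let $P$ be the orthogonal projection of $\HH$
onto $e^{ix/2}H^2$. The conjugation $Jf=\overline f$ satisfies $JPJ=I-P$.

A diffeomorphism of the circle, lifted to a map $\phi:\R\to\R$, acts on $\HH$ by the unitary operator
$U_\phi f=|\phi'|^{1/2}f\circ\phi$. This is the usual action on half-densities; see \cite{Se81}. For increasing
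$\phi$ we define
$$D_\phi=U_\phi PU_\phi^*-P.$$
The operator $P-\frac12I$ has the principal value kernel $i/(2\sin\frac{x-y}2)$ with respect to $dy/2\pi$.
Write $\phi=\id+h$, $t=x-y$, and $\xi=h(x)-h(y)$. Then $D_\phi$ has the smooth kernel
\begin{equation}
\frac{i}{2\sin(t/2)}\left[\frac{\sqrt{(1+h'(x))(1+h'(y))}}{\cos(\xi/2)+\sin(\xi/2)\cot(t/2)}-1\right].
\label{kernel}
\end{equation}
Thus $D_\phi$ is compact and self-adjoint. Its spectrum is symmetric, since $JD_\phi J=-D_\phi$.

Suppose $\|D_\phi\|<1$. The operator $R=U_\phi PU_\phi^*+P-I$ anticommutes with $D_\phi$ and with $J$, and
$R^2=I-D_\phi^2$. Hence $JR$ is an antilinear map of each eigenspace of $D_\phi$ whose square is a negative scalar.
Every nonzero eigenvalue therefore has even multiplicity, that is,
\begin{equation}
\lambda_{2n-1}(D_\phi)=\lambda_{2n}(D_\phi)=g_n(D_\phi).
\label{double}
\end{equation}

Given a smooth Jordan curve $\Gamma$, let $f_+$ map $\D$ conformally onto its interior, and let $f_-$ map the
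exterior of $\D$ conformally onto its exterior, fixing $\infty$. Put $\gamma_\pm(x)=f_\pm(e^{ix})$. An increasing
diffeomorphism $\phi$ with $\gamma_-=\gamma_+\circ\phi$ is called a welding of $\Gamma$. The next lemma collects
standard facts in the form we need.

\begin{lemma}\label{weld}
The following statements hold.
\begin{itemize}
\item[(a)] If $\phi$ is a welding of $\Gamma$, then the nonzero eigenvalues of $A_\Gamma$ are the numbers
$\pm ig_n/\sqrt{1-g_n^2}$ with $g_n=g_n(D_\phi)>0$, each taken twice.
\item[(b)] If $h$ is real and close enough to $0$ in $C^\infty(\T)$, then $\id+h$ is a welding of a strictly convex
curve, with a parametrization that tends to $e^{ix}$ in $C^\infty$ as $h\to0$.
\item[(c)] If $\phi$ and $\chi$ are weldings of equivalent curves, then $D_\chi$ is one of the operators
$$\pm U_\alpha D_\phi U_\alpha^*,\qquad \pm U_\alpha U_\phi^*D_\phi U_\phi U_\alpha^*,$$
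where $\alpha$ is a M\"obius map of the circle, possibly composed with $x\mapsto-x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_\pm$ be the orthogonal projections onto $H_\pm$, and put $T=\bC+\bC^*-I$ and $E=S_++S_--I$. We have
$S_+T=\bC$ and $S_-T=\bC-I$, so $(S_+-S_-)T=I$. Direct calculation gives
$$T^2=I+A^*A,\qquad TA=-AT,\qquad (S_+-S_-)^2=I-E^2.$$
It follows that $\|E\|<1$, that $A^*A=E^2(I-E^2)^{-1}$, and that $A$ is similar to $-A$.

The maps $V_\pm u=\sqrt{\gamma_\pm'}\,u\circ\gamma_\pm$ are constant multiples of unitary operators from
$L^2(\Gamma)$ onto $\HH$. They satisfy $V_+H_+=P\HH$, $V_-H_-=(I-P)\HH$, and $V_-=\pm U_\phi V_+$. Thus
$V_-EV_-^{-1}=D_\phi$, and (a) follows from (\ref{double}).

To prove (b), let $Q$ be the projection of $L^2(\T)$ onto the negative frequencies, let $\phi=\id+h$, and put
$Q_\phi F=(Q(F\circ\phi^{-1}))\circ\phi$. As in (\ref{kernel}), the operator $K=Q_\phi-Q$ has a smooth kernel, which
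tends to $0$ in $C^\infty$ with $h$. Hence $\gamma=(I+K)^{-1}e^{ix}$ tends to $e^{ix}$ in $C^\infty$, and it
parametrizes a strictly convex curve when $h$ is small. The function
$$F=Q_\phi\gamma=e^{ix}-(I-Q)\gamma$$
satisfies $Q_\phi F=F$ and $QF=0$. Thus $KF=F$, and so $F=0$. This means that $\gamma\circ\phi^{-1}$ extends
analytically to $\D$, and that $\gamma$ extends to the exterior in the form $z+O(1/z)$. Both extensions are conformal
by the argument principle.

In (c) we have $\chi=\alpha_1\circ\phi^{\pm1}\circ\alpha$, where $\alpha$ and $\alpha_1$ are maps of the stated kind
that are both increasing or both decreasing. Conjugation by $U_\alpha$ or $U_{\alpha_1}$ fixes $P$ in the first case
and sends it to $I-P$ in the second. Therefore $D_\chi=\pm U_\alpha D_{\phi^{\pm1}}U_\alpha^*$. It remains to note
that $D_{\phi^{-1}}=-U_\phi^*D_\phi U_\phi$.
\end{proof}

\section{Rational vector fields}

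In this section we show that, up to small errors, a rational perturbation of $\phi$ adds an explicit finite rank
operator to $D_\phi$. In Sections 3 and 4 the letter $C$ denotes absolute constants.

Let $\theta$ be a finite Blaschke product with zeros $z_1,\dots,z_N$, and write
$$\sigma(x)=|\theta'(e^{ix})|=\sum_{j=1}^N\frac{1-|z_j|^2}{|e^{ix}-z_j|^2},\qquad
\Omega(x)=\prod_{j=1}^N|1-\overline z_je^{ix}|^2.$$
Let $\HR_\theta$ consist of the quotients $T/\Omega$, where $T$ is a trigonometric polynomial of degree at most $N$.
This space contains the constants, the derivatives of its elements lie in $\HR_{\theta^2}$, and
$\HR_{\theta_1}\HR_{\theta_2}\subset\HR_{\theta_1\theta_2}$. We also put
$$\HK_\theta=e^{ix/2}(H^2\ominus\theta H^2),\qquad \HE_\theta=\HK_\theta\oplus J\HK_\theta.$$
The space $\HE_\theta$ has dimension $2N$, and it is spanned by the functions $e^{irx}/\Omega$ with
$r\in\frac12+\mathbb Z$ and $|r|<N$. Let $\Pi_\theta$ be the orthogonal projection onto it. An operator $X$ is
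\emph{supported} on $\HE_\theta$ if $X=\Pi_\theta X\Pi_\theta$.

We say that a function has \emph{type} $(n,m)$ if it belongs to $\HR_\theta$ for some $\theta$ of degree at most $n$
with all zeros in $|z|\le1-1/m$. The rational Bernstein inequality \cite{BE96} states that
$|R'|\le|\theta'|\,\|R\|_\infty$ on $\T$ whenever the poles of the rational function $R$ are among those of $\theta$,
counting multiplicities. Applied to $\theta v$ and $\theta^2$, it gives $|v'|\le3\sigma\|v\|_\infty$ for
$v\in\HR_\theta$. By iteration, a function $v$ of type $(n,m)$ satisfies
\begin{equation}
\|v\|_{C^j}\le C_j(nm)^j\|v\|_\infty.
\label{bern}
\end{equation}

For a smooth periodic function $v$ we define
$$L_vf=vf'+\tfrac12v'f,\qquad B(v)=L_vP-PL_v.$$
If $v$ is real, then $B(v)$ is the derivative of $D_{\id+tv}$ at $t=0$.

\begin{lemma}\label{expand}
There is a constant $c>0$ with the following properties. Suppose $h,u,v$ are real and smooth, with
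$\|h\|_{C^4}\le c$ and $\|v\|_{C^3}\le c$.
\begin{itemize}
\item[(a)] If $h\in\HR_\theta$ and $l\ge1$, then there is a self-adjoint $X$ supported on $\HE_{\theta^{2l}}$ with
$\|D_{\id+h}-X\|\le2^{-l}$. If $u\in\HR_\theta$, then $B(u)$ is supported on $\HE_{\theta^2}$.
\item[(b)] If $U=U_{\id+v}$ and $\widetilde h=h+v(1+h')$, then
\begin{align}
\|UB(u)U^*-B(u)\|&\le C\|u\|_{C^3}\|v\|_{C^1},\label{conj}\\
\|U^*D_{\id+\widetilde h}\,U-D_{\id+h}-B(v)\|&\le C\|v\|_{C^3}^2.\label{add}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Allow $h$ in (\ref{kernel}) to be complex and small in $C^2$. For $|t|\le\pi$, the numerator and the denominator
inside the bracket both equal $1+h'(x)+O(|t|\,\|h\|_{C^2})$. So (\ref{kernel}) defines a bounded holomorphic map from
a ball of $C^2(\T)$ into the bounded kernels. By the Cauchy estimates, this map is Lipschitz on a smaller ball, and
its homogeneous part $D^{(j)}(h)$ of degree $j$ has norm at most $(C\|h\|_{C^2})^j\le2^{-j}$. Note that
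$D^{(1)}=B$, and that $D^{(j)}(h)$ is self-adjoint for real $h$.

If an element of $\HR_\theta\otimes\HR_\theta$ vanishes on the diagonal, then its quotient by $\sin(t/2)$ lies in
$\HE_\theta\otimes\HE_\theta$. In particular, for $h\in\HR_\theta$ the four functions
$$h'(x),\qquad h'(y),\qquad \xi,\qquad \xi\cot(t/2)$$
belong to $\HR_{\theta^2}\otimes\HR_{\theta^2}$. The part of degree $j$ of the bracket in (\ref{kernel}) is a
homogeneous polynomial of degree $j$ in these functions, and it vanishes on the diagonal. Hence $D^{(j)}(h)$ is
supported on $\HE_{\theta^{2j}}$. This proves (a), with $X=\sum_{j\le l}D^{(j)}(h)$.

The kernel of $B(u)$ is
$$\frac i4\left[\frac{u'(x)+u'(y)}{\sin(t/2)}-\frac{(u(x)-u(y))\cos(t/2)}{\sin^2(t/2)}\right].$$
By Taylor's formula its $C^1$ norm is at most $C\|u\|_{C^3}$, which gives (\ref{conj}). Now let $\phi=\id+h$ and
$\chi=\id+v$. Since $U_{\phi\circ\chi}=UU_\phi$, we have
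$$U^*D_{\phi\circ\chi}U=D_\phi+U^*D_\chi U=D_\phi+B(v)+O(\|v\|_{C^3}^2).$$
The difference between $\phi\circ\chi$ and $\id+\widetilde h$ is $v^2\int_0^1(1-t)h''(x+tv)\,dt$, whose $C^2$ norm is
at most $C\|v\|_{C^2}^2$. The Lipschitz property now gives (\ref{add}).
\end{proof}

Suppose $v=w+\overline w$, where $w$ is analytic on the closed disk. Then
$$B(v)=-(H_w+H_w^*),\qquad H_w=PL_w(I-P).$$
For smooth $f=e^{ix/2}F$ and $g=e^{ix/2}G$ with $F,G\in H^2$, integration by parts gives
\begin{equation}
\langle H_w\overline f,g\rangle=\tfrac12\bigl\langle w,\,iz^2(F_zG-FG_z)\bigr\rangle_{H^2}.
\label{wronsk}
\end{equation}

Two examples will be important. For $p\in\D$ let
$$b_p=\frac{z-p}{1-\overline pz},\qquad w_p=\frac{2(1-|p|^2)^2z^2}{1-\overline pz},\qquad
v_p=w_p+\overline w_p,\qquad B_p=B(v_p).$$
For $w=w_p$, the modulus of (\ref{wronsk}) is $(1-|p|^2)^2|(F_zG-FG_z)(p)|$. This vanishes if $F$ or $G$ lies in
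$b_p^2H^2$. It equals $1$ on the orthonormal basis
$$e_0=\frac{\sqrt{1-|p|^2}}{1-\overline pz},\qquad e_1=b_pe_0$$
of $H^2\ominus b_p^2H^2$. Since the form is antisymmetric, we obtain $B_p^2=\Pi_{b_p^2}$, and the nonzero eigenvalues
of $B_p$ are $1,1,-1,-1$. The fields $v_p$ are the bumps mentioned in the Introduction. We have
$v_p\in\HR_{zb_p}$ and $\|v_p\|_\infty\le16(1-|p|)$.

The second example is $B_*=B(2\cos3x)$. Formula (\ref{wronsk}) with $w=z^3$ shows that $B_*$ also has the nonzero
eigenvalues $1,1,-1,-1$, and that $B_*^2$ is the projection onto the span of $e^{\pm ix/2}$ and $e^{\pm5ix/2}$.

\begin{lemma}\label{place}
Let $\HV\subset\HH$ have dimension $q\ge1$, and let $m\ge40q$. Then there exist a point $p$ with $|p|=1-1/m$ and an
operator $\widehat B$, unitarily equivalent to $B_p$, whose range is orthogonal to $\HV$ and which satisfies
$\|\widehat B-B_p\|\le C\sqrt{q/m}$.
\end{lemma}

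\begin{proof}
The Taylor coefficients of $e_0$ and $e_1$ are bounded by $\sqrt{1-|p|^2}$ and $2\sqrt{1-|p|^2}$, respectively. So the
average of $\Pi_{b_p^2}$ over $|p|=1-1/m$, which is diagonal in the Fourier basis, has norm at most $10/m$. For some $p$
we therefore have $\|P_\HV\Pi_{b_p^2}\|^2\le\tr(P_\HV\Pi_{b_p^2})\le10q/m$. The partial isometry $W$ in the polar
decomposition of $(I-P_\HV)\Pi_{b_p^2}$ is then within $C\sqrt{q/m}$ of $\Pi_{b_p^2}$. Take $\widehat B=WB_pW^*$.
\end{proof}

\section{Separation of eigenvalues}

The goal of this section is to separate the eigenvalues of an arbitrary self-adjoint operator supported on
$\HE_\theta$ by adding an operator $B(u)$. It is essential that the gaps depend only on the degree of $\theta$, and not
on the position of its zeros.

Let $d(x)$ be the distance from $e^{ix}$ to the zero set of $\theta$. We call $\theta$ \emph{saturated} if $\theta(0)=0$
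and $1/d\le9\sigma$ everywhere. In this case $\sigma\ge1$.

\begin{lemma}\label{sat}
Let $\theta_0$ have degree $n\ge1$ and zeros in $|z|\le1-1/m$. For every integer $N\ge n(2+\log_2m)$ there is a saturated
multiple of $\theta_0$ that has degree $N$ and zeros in the same disk.
\end{lemma}

\begin{proof}
For each zero $\varrho e^{i\alpha}$ of $\theta_0$, add the zeros $(1-2^{-l})e^{i\alpha}$ with $l\ge0$ and
$2^{-l}\ge1-\varrho$. Then add zeros at the origin until the degree is $N$. Fix $x$, and let $z'$ be a zero nearest to
$e^{ix}$, so that $1-|z'|\le d\le1$. On the same radius there is a zero $z''$ with $d\le1-|z''|<2d$. Since
$|e^{ix}-z''|\le3d$, this zero contributes at least $1/(9d)$ to $\sigma(x)$.
\end{proof}

For the rest of the section, $\theta$ is saturated, its degree $N$ exceeds a suitable absolute constant, and its zeros
lie in $|z|\le1-1/m$. We write $\Pi=\Pi_\theta$. Let $\zeta_j=e^{ix_j}$, $1\le j\le N$, be the solutions of $\theta=1$, and
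put $\sigma_j=\sigma(x_j)$. By Clark's theorem \cite{Cl72}, the map $f\mapsto(f(x_j)/\sqrt{\sigma_j})_j$ is unitary from
$\HK_\theta$ onto $\mathbb C^N$. Let $\kappa_1,\dots,\kappa_N$ be the corresponding orthonormal basis of $\HK_\theta$, and
let $\pi_j$ be the projection onto the span of $\kappa_j$ and $\overline\kappa_j$. Then $\sum\pi_j=\Pi$. We define
$$V_\omega=\sum_{j=1}^N\omega_j\pi_j,\qquad \omega\in[0,1]^N.$$

\begin{lemma}\label{field}
For every $\omega$ there is a real function $u$ of type $(5N,N^{18}m)$ such that
$$\|u\|_\infty\le1,\quad \|B(u)\|\le N^{11},\quad \Pi B(u)\Pi=0,\quad \|\Pi B(u)^2\Pi-V_\omega\|\le CN^{-5}.$$
\end{lemma}

\begin{proof}
In this proof a prime denotes $d/dx$. Saturation gives $|\sigma'|\le2\sigma/d\le18\sigma^2$. The orthonormal basis
$$f_j=e^{ix/2}\,\frac{\sqrt{1-|z_j|^2}}{1-\overline z_jz}\prod_{l<j}b_{z_l}$$
of $\HK_\theta$ satisfies $\sum|f_j|^2=\sigma$ and $|f_j'|\le(\frac12+\frac1d+\sigma)|f_j|$. Hence every unit vector
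$f\in\HK_\theta$ satisfies
\begin{equation}
|f|\le\sigma^{1/2},\qquad |f'|\le11\sigma^{3/2}.
\label{fbound}
\end{equation}

We first construct an interpolating function. Let
$$S(z)=\sum_{j=1}^N\frac1{1-\overline z_jz},\qquad \ell_j(z)=\frac{1-\theta(z)}{\sigma_j(1-\overline\zeta_jz)}.$$
Each term of $S$ has real part greater than $1/2$ for $|z|<(1-1/m)^{-1}$, so $S$ has no zeros there. On $\T$ we have
$$\operatorname{Re}S=\frac{N+\sigma}2,\qquad |S|\le9N\sigma,\qquad |S'|\le81N\sigma^2.$$
The function $\sigma_j\ell_j$ is the reproducing kernel of $H^2\ominus\theta H^2$ at $\zeta_j$. Thus
$\ell_j(\zeta_i)=\delta_{ij}$ and $|\ell_j|\le(\sigma/\sigma_j)^{1/2}$. If $|x-x_j|\le1/(36\sigma_j)$, then
$\sigma(x)\le2\sigma_j$, and so $|\ell_j|\le\sqrt2$. On the rest of the circle the formula for $\ell_j$ gives
$|\ell_j|\le36\pi$. Now put
$$\eta=\frac1S\sum_{j=1}^N\sqrt{\omega_j}\,\frac{S(\zeta_j)}{\sigma_j}\,\ell_j.$$
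The sum belongs to $\HR_\theta$ and is bounded by $CN^2$. The Bernstein inequality therefore gives
\begin{equation}
\eta(\zeta_j)=\frac{\sqrt{\omega_j}}{\sigma_j},\qquad |\eta|\le\frac{CN^2}\sigma,\qquad |\eta'|\le CN^3.
\label{eta}
\end{equation}

Next let $\epsilon=N^{-16}$ and
$$\rho(z)=\frac{c_\epsilon\,\epsilon^{3/2}}{1-(1-\epsilon)z},$$
where $c_\epsilon>0$ is chosen so that $|\rho_z|^2$ has mean value $4$ on $\T$. Then $c_\epsilon\to4$ as $\epsilon\to0$, and
$$\|\rho\|_\infty\le C\epsilon^{1/2},\qquad \|\rho_z\|_\infty\le C\epsilon^{-1/2},\qquad
\int_{-\pi}^\pi|y|\,|\rho_z(e^{iy})|^2\,dy\le C\epsilon.$$
We define
$$q=\eta\cdot(\rho\circ\theta),\qquad w=\theta^2q,\qquad u=w+\overline w.$$

The rational function $w$ has degree at most $5N$. If $|z|\le1+\delta$ with $\delta=2/(N^{18}m)$, then each factor of
$\theta$ satisfies $|b_{z_j}(z)|^2\le1+24m\delta$. Hence $|\theta(z)|<1/(1-\epsilon)$, and $w$ has no poles in this
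disk. So $u$ has the stated type. By (\ref{eta}) we have $\|w\|_\infty\le CN^{-6}$ and $\|w'\|_\infty\le CN^{10}$.
Formula (\ref{wronsk}) bounds the square of the Hilbert-Schmidt norm of $H_w$ by $\sum n^3|\widehat w(n)|^2$. This sum is
$1/\pi$ times the area, counted with multiplicity, of the image of $\D$ under $zw_z$. It is therefore at most
$10N\|w'\|_\infty^2$, and so $\|B(u)\|\le N^{11}$.

Every element of $J\HK_\theta$ has the form $\overline\theta f$ with $f\in\HK_\theta$. The product rule gives
$$L_w(\overline\theta f)=\theta L_qf\in\theta e^{ix/2}H^2.$$
Hence $H_w(\overline\theta f)=\theta L_qf$ is orthogonal to $\HK_\theta$, which shows that $\Pi B(u)\Pi=0$. It also shows that
$\|B(u)\overline\theta f\|=\|L_qf\|$. Suppose $\|f\|=1$, and write
$$L_qf=\tfrac12(\rho\circ\theta)'\eta f+(\rho\circ\theta)L_\eta f.$$
By (\ref{fbound}), (\ref{eta}), and the fact that $\sigma$ has mean value $N$, the second term has norm at most
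$CN^3\epsilon^{1/2}=CN^{-5}$. In the first term we change variables by $\theta(e^{ix})=e^{iy}$, so that
$dy=\sigma\,dx$. The function $\Phi=\sigma|\eta f|^2$ satisfies $|d\Phi/dy|\le CN^5$. The square of the norm of the first
term is therefore
$$\frac1{8\pi}\int_0^{2\pi N}|\rho_z(e^{iy})|^2\,\Phi\,dy=\sum_{j=1}^N\Phi(x_j)+O(N^6\epsilon).$$
Since $\Phi(x_j)=\omega_j|f(x_j)|^2/\sigma_j$, the quadratic forms of $B(u)^2$ and $V_\omega$ differ by $O(N^{-5})$ on the
unit sphere of $J\HK_\theta$. Both operators commute with $P$ and $J$, and the last assertion follows.
\end{proof}

The next lemma consists of the Wegner and Minami estimates for rank two perturbations. We include the argument of
\cite{CGK09, HK15}, which is short in finite dimensions.

\begin{lemma}\label{minami}
Let $X$ be self-adjoint on $\HE_\theta$, let $b>0$, and let $\omega$ be uniformly distributed in $[0,1]^N$. For an interval
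$I$, let $\HN$ be the number of eigenvalues of $X+bV_\omega$ in $I$. Then
$$\mathbb E\,\HN\le\frac{2N|I|}b,\qquad \mathbb P(\HN\ge3)\le\Bigl(\frac{2N|I|}b\Bigr)^2.$$
\end{lemma}

\begin{proof}
Write $\HN=\sum_j\HN_j$ with $\HN_j=\tr(\pi_j1_I(X+bV_\omega))$. As $\omega_j$ increases, an eigenvalue branch with unit
eigenvector $f$ increases at the rate $b\langle\pi_jf,f\rangle$. Since $\pi_j$ has rank two, each level is crossed by at most
two branches. Thus $\int_0^1\HN_j\,d\omega_j\le2|I|/b$, which gives the first inequality.

Let $\HN^{(j)}$ be the value of $\HN$ when $\omega_j$ is replaced by an independent copy. By interlacing,
$|\HN-\HN^{(j)}|\le2$. Hence $1_{\{\HN\ge3\}}\le\sum_j\HN_j\HN^{(j)}$. Integrating the $j$th term first in $\omega_j$, on which
$\HN^{(j)}$ does not depend, we obtain the second inequality.
\end{proof}

\begin{prop}\label{split}
Let $X$ be a self-adjoint operator supported on $\HE_\theta$, let $a>0$, and let $\Lambda\subset\R$ have at most $N^2$ points.
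There is a function $u$ as in Lemma~\ref{field} such that $Y=X+aB(u)$ has the following properties. Whenever
$E=\lambda_n(Y)\ge N^{16}a$, we have $n\le2N$ and
\begin{itemize}
\item[(a)] $0\le E-\lambda_n(X)\le2a^2/E$,
\item[(b)] $E-\lambda_{n+2}(Y)\ge N^{-5}a^2/E$,
\item[(c)] $\operatorname{dist}(E,\Lambda)\ge N^{-5}a^2/E$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\omega$ for the moment and write $B=B(u)$. For $E\ge N^{16}a/2$, the compression of $Y-E$ to $\HE_\theta^\perp$ is
negative and invertible. Its Schur complement is $X+T_E-E$ on $\HE_\theta$, where
$$T_E=a^2\,\Pi B(E-a\Pi^\perp B\Pi^\perp)^{-1}B\Pi=\frac{a^2}E\bigl(V_\omega+O(N^{-5})\bigr).$$
So $Y-E$ and $X+T_E-E$ have the same number of positive eigenvalues and kernels of the same dimension. If
$E=\lambda_n(Y)$, it follows that $n\le2N$ and $E=\lambda_n(X+T_E)$. Since $0\le T_E\le2a^2/E$, we obtain (a).

Let $E=\lambda_n(Y)\ge N^{16}a$, and put $b_n=a^2/\lambda_n(X)$, a number that does not depend on $\omega$. By (a) we have
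$a^2/E=b_n(1+O(N^{-32}))$, and therefore
$$|E-\lambda_n(X+b_nV_\omega)|\le CN^{-5}b_n.$$
If (c) fails, then $X+b_nV_\omega$ has an eigenvalue within $CN^{-5}b_n$ of $\Lambda$. By Lemma~\ref{minami}, this event has
probability $O(N^{-2})$.

If (b) fails, then $a^2/\lambda_{n+2}(Y)=b_n(1+O(N^{-32}))$ too, and the same argument gives
$$|\lambda_{n+2}(Y)-\lambda_{n+2}(X+b_nV_\omega)|\le CN^{-5}b_n.$$
Thus $X+b_nV_\omega$ has three eigenvalues within $CN^{-5}b_n$ of each other, and one of them lies in
$[\lambda_n(X),\lambda_n(X)+b_n]$. They all belong to one of $O(N^5)$ fixed intervals of length $CN^{-5}b_n$. By
Lemma~\ref{minami}, this event has probability $O(N^5N^{-8})$.

There are at most $2N$ indices $n$ with $\lambda_n(X)>0$. So the union of all these events has probability $O(1/N)$, and
any $\omega$ outside it gives the desired $u$.
\end{proof}

\section{Isospectral curves}

We now fix $M\ge2$ and match the eigenvalues of $M$ operators $D_\phi$ in decreasing order. The index $s$ runs from $1$ to
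$M$. Constants may depend on $M$, and $k\ge k_0$ for a large integer $k_0$. We use the parameters
$$\tau_k=e^{-k^5},\qquad n_k=e^{k^2},\qquad m_k=e^{100k^4},\qquad \varepsilon_k=e^{-10k^3},$$
$$a_k=\tau_{k+1}e^{-k^3},\qquad t_{k+1}=\frac{a_k^2}{\tau_k}\,e^{-k^3},\qquad \nu_k=\tau_ke^{-30k^4}.$$
Here $\tau_k$ is the level down to which the eigenvalues have been matched, $t_k$ is their separation, and $\nu_k$ is the
error in the matching. Since $(k+1)^5-2k^5+(k-1)^5=20k^3+10k$, we have
\begin{equation}
a_k/t_k=e^{-18k^3+O(k^2)}.
\label{at}
\end{equation}
We also have
\begin{equation}
\frac{t_k}{\tau_k}=e^{-5k^4+O(k^3)},\quad \frac{t_{k+1}}{\tau_k}=e^{-10k^4+O(k^3)},\quad
\frac{\nu_{k+1}}{\tau_k}=e^{-35k^4+O(k^3)}.
\label{sizes}
\end{equation}

Fix a real smooth function $\psi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

\begin{definition}\label{config}
A $k$-configuration consists of real functions $h^s$ of type $(n_k,m_k)$, an integer $0\le r\le n_k$, and the following
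data for each $1\le n\le r$: an integer $i(n)\in(k_0,k]$, a number $\mu_n\ge\tau_{i(n)}$, an index $s(n)$, and points
$p(n,s)$ with $|p(n,s)|\le1-1/m_k$ for $s\ne s(n)$. Each value $i$ is taken by $i(n)$ at most $n_i$ times. With
$$D^s=D_{\id+h^s},\qquad \beta_n=\sum_{l=i(n)}^k\varepsilon_l,\qquad
\psi_n(x)=\operatorname{sgn}(x)\,\psi\Bigl(\frac{|x|-\mu_n}{t_{i(n)}}\Bigr),$$
we require the following for all $s,s'$ and all $n\le r$.
\begin{itemize}
\item[(a)] $|g_n(D^s)-g_n(D^{s'})|\le\nu_k$.
\item[(b)] $|g_n(D^s)-\mu_n|\le\beta_nt_{i(n)}$, and $|g_{n'}(D^s)-\mu_n|\ge(3-\beta_n)t_{i(n)}$ for all $n'\ne n$.
\item[(c)] $\|\psi_n(D^s)-B_{p(n,s)}\|\le\beta_n$ if $s\ne s(n)$.
\end{itemize}
We also require that $g_{r+1}(D^s)\le2\tau_k$ for all $s$.
\end{definition}

Condition (c) says that, on every curve but one, the $n$th eigenvalue comes from a bump and can be adjusted by changing the
amplitude of that bump. Fourier inversion shows that
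\begin{equation}
\|\psi_n(X)-\psi_n(Y)\|\le C\|X-Y\|/t_{i(n)}
\label{lip}
\end{equation}
for bounded self-adjoint $X$ and $Y$.

\begin{prop}\label{step}
Suppose $k\ge k_0$, with $k_0$ large enough. Given a $k$-configuration with $\|h^s\|_{C^4}\le c$, there is a
$(k+1)$-configuration $(\widetilde h^s,\widetilde r)$ with $\widetilde r\ge r$ and with the same data for $n\le r$. The
function $\widetilde h^s-h^s$ has type $(n_{k+1},m_{k+1})$ and is bounded by $\tau_{k+1}$. Moreover,
\begin{equation}
\|\psi_n(\widetilde D^s)-B(u)\|\le\|\psi_n(D^s)-B(u)\|+\varepsilon_{k+1}
\label{persist}
\end{equation}
for all $s$, all $n\le r$, and all real $u$ of type $(3,m_k)$ with $\|u\|_\infty\le16$.
\end{prop}

\begin{proof}
Write $a=a_k$ and $N=\lceil k^{11}n_k\rceil$. Every fixed power of $N$ is $e^{O(k^2)}$. In particular,
$N^{16}a\le\tau_{k+1}/4$, and (\ref{at}) gives
\begin{equation}
N^{11}a=o(\varepsilon_{k+1}t_k).
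\label{small}
\end{equation}

\emph{Step 1: separating the unmatched eigenvalues.} By Lemma~\ref{expand}(a) with $l=k^6$ and Lemma~\ref{sat}, there
is a saturated product $\theta^s$ of degree $N$, with zeros in $|z|\le1-1/m_k$, and a self-adjoint $X^s$ supported on
$\HE_{\theta^s}$ such that $\|D^s-X^s\|\le2^{-k^6}$. Apply Proposition~\ref{split} for $s=1,\dots,M$ in turn to obtain
$$Y^s=X^s+aB(u^s).$$
At the $s$th turn we let $\Lambda$ consist of the eigenvalues of $Y^1,\dots,Y^{s-1}$ that are at least $N^{16}a$. There are at
most $2MN\le N^2$ of them.

The numbers $g_n(Y^s)$ with $n>r$ are at most $3\tau_k$, and $N^{-5}a^2/(3\tau_k)\ge10t_{k+1}$. Parts (b) and (c) of
Proposition~\ref{split} therefore give
\begin{equation}
|g_n(Y^s)-g_{n'}(Y^{s'})|\ge10t_{k+1}
\label{sep}
\end{equation}
whenever $n,n'>r$, $(n,s)\ne(n',s')$, and $g_n(Y^s)\ge\tau_{k+1}/2$. (If $g_{n'}(Y^{s'})<\tau_{k+1}/4$, this is trivial.)

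\emph{Step 2: restoring the matched eigenvalues.} For $n\le r$ put $d_{n,s}=g_n(Y^{s(n)})-g_n(Y^s)$. By
Definition~\ref{config}(a) and Proposition~\ref{split}(a),
$$|d_{n,s}|\le2\nu_k+4a^2/\tau_{i(n)}.$$
Let $\Delta=\max_s\sum_{n\le r}2\varepsilon_{i(n)}|d_{n,s}|$. We treat the cases $i(n)=k$ and $i(n)<k$ separately and use
$a^2/\tau_k=e^{k^3}t_{k+1}$. This gives
$$\Delta\le Cn_k\Bigl(\nu_k+\frac{\varepsilon_ka^2}{\tau_k}+\frac{a^2}{\tau_{k-1}}\Bigr)\le\frac{t_{k+1}}4.$$
We also have $\sum_{n\le r}2\varepsilon_{i(n)}\le\sum_{i>k_0}2n_i\varepsilon_i\le1/4$.

Consider the box of real arrays $\delta=(\delta_{n,s})$, indexed by $n\le r$ and $s\ne s(n)$, with
$|\delta_{n,s}-d_{n,s}|\le4\Delta$. Put $\delta_{n,s}=0$ for all other pairs, and note that $|\delta_{n,s}|\le a$. Define
$$Z^s=Y^s+\sum_{n\le r,\ s(n)\ne s}\delta_{n,s}B_{p(n,s)}.$$
Both $Y^s$ and $Z^s$ are within $2N^{11}a$ of $D^s$. By (\ref{double}), (\ref{small}), and Definition~\ref{config}(b),
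the eigenvalues $\lambda_{2n-1}(Y^s)$ and $\lambda_{2n}(Y^s)$ are within $t_{i(n)}/4$ of $\mu_n$, while all others are at
distance at least $2t_{i(n)}$ from it. Consequently, the operator
$$Y^s+\sum_{n\le r}\delta_{n,s}\psi_n(Y^s)$$
has $g_n$ equal to $g_n(Y^s)+\delta_{n,s}$ for every $n\ge1$. By (\ref{lip}), (\ref{small}), and Definition~\ref{config}(c),
its distance from $Z^s$ is at most $\sum_n2\varepsilon_{i(n)}|\delta_{n,s}|\le2\Delta$. Thus the continuous functions
$$e_{n,s}(\delta)=g_n(Z^s)-g_n(Y^s)-\delta_{n,s},\qquad n\ge1,$$
are bounded by $2\Delta$.

It follows that the map $\delta\mapsto(d_{n,s}+e_{n,s(n)}(\delta)-e_{n,s}(\delta))$ sends the box into itself. By Brouwer's
theorem it has a fixed point, and we use this $\delta$ from now on. For $n\le r$ the number $g_n(Z^s)$ is then
independent of $s$. For $n>r$ it differs from $g_n(Y^s)$ by at most $t_{k+1}/2$.

\emph{Step 3: supplying the missing eigenvalues.} Consider all pairs $(n',s)$ with $n'>r$ and $g_{n'}(Z^s)\ge\tau_{k+1}$.
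There are at most $MN$ of them. List the corresponding values as
$$\mu_{r+1}>\dots>\mu_{\widetilde r}.$$
For $r<n\le\widetilde r$, let $s(n)$ be the index $s$ from which $\mu_n$ came, and put $i(n)=k+1$. By (\ref{sep}), each
new $\mu_n$ is at distance at least $9t_{k+1}$ from $g_{n'}(Z^s)$ for every other pair $(n',s)$ with $n'>r$. By
Definition~\ref{config}(b) and (\ref{small}), it lies at least $2t_k$ below the common values $g_{n'}(Z^s)$ with $n'\le r$.

Each $Z^s$ has rank $O(N)$ by Lemma~\ref{expand}(a). Repeated use of Lemma~\ref{place} with $m=m_k$ gives points $p(n,s)$
and operators $\widehat B_{n,s}$, for $r<n\le\widetilde r$ and $s\ne s(n)$, with
\begin{equation}
\|\widehat B_{n,s}-B_{p(n,s)}\|\le C\sqrt N\,e^{-50k^4},
\label{hat}
\end{equation}
such that for each $s$ the ranges of $Z^s$ and of the operators $\widehat B_{n,s}$ are mutually orthogonal. Put
$$W^s=Z^s+\sum_{r<n\le\widetilde r,\ s(n)\ne s}\mu_n\widehat B_{n,s}.$$
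The sequence $g_n(W^s)$ arises from the sequence $g_n(Z^s)$ by inserting the new values that it lacks. Hence
\begin{equation}
\begin{gathered}
g_n(W^s)=g_n(Z^s)\quad(n\le r),\qquad g_n(W^s)=\mu_n\quad(r<n\le\widetilde r),\\
g_{\widetilde r+1}(W^s)<\tau_{k+1}.
\end{gathered}
\label{list}
\end{equation}

\emph{Step 4: returning to diffeomorphisms.} Define
$$v^s=au^s+\sum_{n\le r}\delta_{n,s}v_{p(n,s)}+\sum_{r<n\le\widetilde r}\mu_nv_{p(n,s)},\qquad
\widetilde h^s=h^s+v^s\bigl(1+(h^s)'\bigr),$$
where the terms with $s(n)=s$ are omitted. The functions $v^s$, $\widetilde h^s-h^s$, and $\widetilde h^s$ have type
$(CN,N^{18}m_k)$, and hence type $(n_{k+1},m_{k+1})$. Also $\widetilde r\le n_k+MN\le n_{k+1}$. We have
$$\|v^s\|_\infty\le CN(a+\tau_k/m_k)\le\tau_{k+1}/2.$$
Thus $\|\widetilde h^s-h^s\|_\infty\le\tau_{k+1}$, and (\ref{bern}) gives $\|v^s\|_{C^3}\le\tau_k^{3/4}$. With $U=U_{\id+v^s}$, it
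follows from (\ref{add}), (\ref{hat}), and (\ref{sizes}) that
\begin{equation}
\|U^*\widetilde D^sU-W^s\|\le C\tau_k^{3/2}+CN^{3/2}\tau_ke^{-50k^4}\le\nu_{k+1}/2.
\label{close}
\end{equation}
Note that $\nu_{k+1}=o(\varepsilon_{k+1}t_{k+1})$.

We check the conditions of Definition~\ref{config} at stage $k+1$. Condition (a) and the bound for $g_{\widetilde r+1}$ follow
from (\ref{list}) and (\ref{close}). For $n>r$, condition (b) follows from (\ref{close}) and the separation found in Step 3.
For $n\le r$, we have $g_n(W^s)=g_n(Z^s)$, and each $g_{n'}(W^s)$ with $n'\ne n$ equals some $g_{n''}(Z^{s'})$ with $n''\ne n$.
By (\ref{small}) and (\ref{close}), the old inequalities in (b) deteriorate by at most $\varepsilon_{k+1}t_k$, which the new
value of $\beta_n$ allows.

For $n\le r$ the function $\psi_n$ vanishes at the new values, so $\psi_n(W^s)=\psi_n(Z^s)$. By (\ref{lip}), (\ref{small}),
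and (\ref{close}),
$$\|U^*\psi_n(\widetilde D^s)U-\psi_n(D^s)\|=o(\varepsilon_{k+1}).$$
For $u$ as in the statement, (\ref{bern}) and (\ref{conj}) give $\|UB(u)U^*-B(u)\|\le\tau_k^{1/2}$. This proves
(\ref{persist}), and hence (c) for $n\le r$.

Finally, apply (\ref{add}) to the field $v^s$ without its last sum. Together with (\ref{double}) and the symmetry of the
spectrum, it shows that the eigenvalues $\lambda_{2j-1}(\pm Z^s)$ and $\lambda_{2j}(\pm Z^s)$ are within $C\tau_k^{3/2}$ of
$g_j(Z^s)$ for every $j$. If $r<n\le\widetilde r$ and $s\ne s(n)$, the separation in Step 3 now gives $\psi_n(Z^s)=0$, and so
$\psi_n(W^s)=\widehat B_{n,s}$. Condition (c) for such $n$ follows from (\ref{lip}), (\ref{close}), (\ref{hat}), and (\ref{conj}).
\end{proof}

Passing to the limit gives our two main results. In the first one, the normalization of the $u_s$ can always be achieved
by a common scaling.

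\begin{theorem}\label{shapes}
Let $u_1,\dots,u_M$ be real trigonometric polynomials with $\|B(u_s)\|\le1$. For every large $k_0$ there are strictly
convex $C^\infty$ curves $\Gamma_1,\dots,\Gamma_M$, with weldings $\id+h^s$, that have the following properties.
\begin{itemize}
\item[(a)] The curves are isospectral.
\item[(b)] As $k_0\to\infty$, they tend to the unit circle in $C^\infty$.
\item[(c)] As $k_0\to\infty$, the functions $h^s/\tau_{k_0}$ tend to $u_s$ uniformly.
\end{itemize}
\end{theorem}

\begin{proof}
The functions $h^s_{k_0}=\tau_{k_0}u_s$, with $r=0$, form a $k_0$-configuration, because the corresponding operators are
$\tau_{k_0}B(u_s)+O(\tau_{k_0}^2)$. We apply Proposition~\ref{step} repeatedly and obtain configurations $(h_k^s,r_k)$.
By (\ref{bern}),
$$\|h^s_k-h^s_{k-1}\|_{C^j}\le C_j\exp(-k^5+101jk^4),\qquad k>k_0.$$
For each $j$ these bounds are summable, and their sum tends to $0$ as $k_0\to\infty$. So the hypothesis
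$\|h_k^s\|_{C^4}\le c$ holds at every stage. The limits $h^s=\lim h_k^s$ exist in $C^\infty$ and tend to $0$ as $k_0\to\infty$.
Lemma~\ref{weld}(b) now provides the curves and proves (b). Since
$$\|h^s-\tau_{k_0}u_s\|_\infty\le\sum_{k>k_0}\tau_k=o(\tau_{k_0}),$$
we also have (c).

The operators $D_{\id+h_k^s}$ converge in norm to $D_{\id+h^s}$. Fix $n$. If $n\le r_k$ for some $k$, then
Definition~\ref{config}(a) shows that $g_n(D_{\id+h^s})$ does not depend on $s$. Otherwise $g_n(D_{\id+h_k^s})\le2\tau_k$
for all $k$, and the limit is $0$ for every $s$. Part (a) follows from Lemma~\ref{weld}(a).
\end{proof}

\begin{theorem}\label{main}
For every $M\ge2$, every $C^\infty$ neighborhood of the unit circle contains $M$ strictly convex $C^\infty$ Jordan curves
that are isospectral and pairwise inequivalent.
\end{theorem}

\begin{proof}
Take the curves constructed above with $u_s=(2/s)\cos3x$, and write $\tau=\tau_{k_0}$ and $D^s=D_{\id+h^s}$. We only have to
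show that the curves are inequivalent when $k_0$ is large. Below, $o(1)$ refers to the operator norm as $k_0\to\infty$.

In the first application of Proposition~\ref{step} we have $Z^s=\tau(s^{-1}B_*+o(1))$. The $M$ largest new values are
therefore $\mu_n=g_1(Z^n)$, with $s(n)=n$, for $1\le n\le M$. By the last paragraph of that proof, $\psi_n$ equals $\pm1$ at
the four eigenvalues of $Z^n$ of largest modulus, and it vanishes at the others. These four eigenvalues are at distance at
least $\tau/(2M)$ from the rest of the spectrum. Hence
$$\psi_n(W^n)=\psi_n(Z^n)=B_*+o(1).$$
By (\ref{close}), (\ref{lip}), and (\ref{conj}), the same holds with $\widetilde D^n$ in place of $W^n$. We now use
(\ref{persist}) at all later stages, together with Definition~\ref{config}(c), and obtain
$$\psi_n(D^n)=B_*+o(1),\qquad \psi_n(D^s)=B_{p(n,s)}+o(1)\quad(s\ne n).$$

Suppose that $\Gamma_n$ and $\Gamma_s$ are equivalent for some $s\ne n$ and for arbitrarily large $k_0$. We apply
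Lemma~\ref{weld}(c) and the even function $\psi_n^2$. By (\ref{conj}), conjugation by $U_{\id+h^n}$ changes $B_*$ only by $o(1)$.
In all cases we therefore have
$$B_*^2=U_\alpha^*B_{p(n,s)}^2U_\alpha+o(1).$$
M\"obius maps of the circle and the reflection $x\mapsto-x$ permute the spaces $\HE_{b_p^2}$. So there are points $p\in\D$,
depending on $k_0$, with $\Pi_{b_p^2}=B_*^2+o(1)$. Since $B_*^2$ fixes $e^{ix/2}$ and
$$\|\Pi_{b_p^2}e^{ix/2}\|^2=1-|p|^4,$$
we must have $p\to0$. Then $B_*^2=\Pi_{z^2}$. This is false, because $B_*^2$ fixes $e^{5ix/2}$ while $\Pi_{z^2}$ annihilates it.
\end{proof}

We close with some limitations of these results. No curve other than a circle is isospectral to the circle \cite{KS78},
so in Theorem~\ref{main} the circle itself cannot be one of the $M$ curves. Our construction gives $C^\infty$ curves and
finite families, and it does not control the null space of $A$. We do not know whether there are real analytic
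examples or continuous isospectral deformations.

\end{document}
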